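\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\perf}{^{\rm perf}}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}

\begin{document}
\title{Extremal valued fields with imperfect residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anscombe and Kuhlmann characterized the extremal valued fields with divisible
value group and perfect residue field. We give a characterization that admits
imperfect residue fields. Suppose that the value group is $\R$ and that the
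residue field has characteristic $p$ and no separable extension of degree
divisible by $p$. Then the field is extremal if and only if its residue field
is large and the existential Ax--Kochen--Ershov Principle holds for all its
extensions of rank 1. We also prove the conjecture of Anscombe and Kuhlmann on
maximal fields for all $p$-polynomials and for all polynomials in two
variables, and we remove the hypothesis of finite $p$-degree from their theorem
on additive polynomials. We do not settle the full conjecture. We show that it
implies the consequence of local uniformization known as (R4).
\end{abstract}
\maketitle

\section{Introduction}
Take a valued field $(K,v)$ with valuation ring $\cO$, value group $vK$ and
residue field $Kv$. It is {\bf extremal with respect to}
$f\in K[X_1,\dots,X_n]$ if the set $vf(\cO^n)\subseteq vK\cup\{\infty\}$ has a
largest element, and {\bf extremal} if this is so for all $n$ and $f$.
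By the work of Azgin, Kuhlmann and Pop \cite{AKP} and of Anscombe and Kuhlmann
\cite[Theorem~1.1]{AK}, a nontrivially valued extremal field is algebraically
complete, and either $vK$ is a $\Z$-group, or $vK$ is divisible and $Kv$ is
large. For $\Z$-groups these conditions suffice if $vK\simeq\Z$, if $Kv$ has
characteristic $0$, or if $(K,v)$ is finitely ramified \cite[Theorem~5.1]{AKP}.
For divisible value groups they suffice if $Kv$ is perfect. In general they do
not, and it is asked in \cite{AK} what has to be added. The survey \cite{K7}
records no progress on this question. Our main theorem answers it for a class
of fields with imperfect residue field, in equal and in mixed characteristic
and without restriction on the $p$-degree.

\begin{theorem}\label{main}
Take a nontrivially valued field $(K,v)$ with divisible value group
$vK\subseteq\R$. Assume that $Kv$ has characteristic $p>0$ and is separably
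$p$-closed. Then $(K,v)$ is extremal if and only if
\begin{itemize}
\item[(i)] $Kv$ is large,
\item[(ii)] $(K,v)\ec(L,v)$ for every extension $(L,v)$ of rank $1$ with
$Kv\ec Lv$, and
\item[(iii)] $\sup vf(\cO^n)\in vK\cup\{\infty\}$ for every polynomial $f$ over
$K$.
\end{itemize}
In particular, if $vK=\R$, then extremality is equivalent to {\rm (i)} and
{\rm (ii)}.
\end{theorem}

Here $\ec$ stands for ``existentially closed in''. We call a field
{\bf separably $p$-closed} if the degrees of its finite separable extensions
are prime to $p$. A field $k$ is {\bf large} if $k\ec k((t))$; see \cite{P}. A
valued field is {\bf algebraically complete} if it is henselian and
$[L:K]=(vL:vK)[Lv:Kv]$ for all finite extensions $L$. It is {\bf maximal} if it
has no proper immediate extension, and of {\bf rank 1} if its value group is
nontrivial and archimedean.

If $Kv$ is separably closed, then (i) is automatic, and $Kv\ec Lv$ just says
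that $Lv|Kv$ is separable. If $Kv$ is perfect and $(K,v)$ is algebraically
complete, then (ii) holds by Kuhlmann's theory of tame fields \cite{K6}. For
imperfect $Kv$, the substance of the theorem is that extremality implies (ii).

Kuhlmann asks whether extremal fields are existentially closed in their maximal
immediate extensions \cite[Open problem~13]{K7}. We obtain:

\begin{corollary}
An extremal field satisfying the hypotheses of Theorem~\ref{main} is
existentially closed in each of its immediate extensions.
\end{corollary}

Condition (ii) is a real restriction, and many fields satisfy it:

\begin{proposition}\label{examples}
a) For every prime $p$ there is an algebraically complete field of
characteristic $p$, with value group $\R$ and separably closed residue field,
for which {\rm (ii)} fails.
\sn
b) Every valued field $(K,v)$ whose value group is dense in $\R$ has a maximal
and extremal extension with value group $\R$ whose residue field is separably
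closed and separable over $Kv$.
\end{proposition}

The proof of (ii) reduces to a situation in which a given system of equations
has solutions in extensions of $K$ of bounded degree with purely inseparable
residue field extension. A theorem of Gabber and Ramero lets us carry these
solutions along, to any precision, while we deform the extensions until their
discriminants have arbitrarily small value. Extremality then allows us to pass
to the limit, where the extension is unramified.

\medskip
The following is stated in \cite{AK}.
\sn
{\bf Conjecture} (Anscombe--Kuhlmann). A maximal field is extremal provided
that its value group is a $\Z$-group, or that its value group is divisible and
its residue field is large.
\sn
Every maximal field is extremal with respect to polynomials in one variable
\cite{K5}. We prove two further cases, in arbitrary rank and for arbitrary
residue fields. A {\bf $p$-polynomial} is the sum of an additive polynomial and
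a constant. A set $A\subseteq K$ has the {\bf optimal approximation property}
if $v(z-A)$ has a largest element for every $z\in K$.

\begin{theorem}\label{additive}
Every maximal field $(K,v)$ of characteristic $p>0$ is extremal with respect to
all $p$-polynomials. The image $f(K^n)$ of every additive polynomial $f$ is
spherically complete, and hence has the optimal approximation property.
\end{theorem}

\begin{theorem}\label{two}
Every field satisfying the hypotheses of the Conjecture is extremal with
respect to all polynomials in two variables.
\end{theorem}

The question answered by Theorem~\ref{additive} goes back to \cite{K1}, where
the images that are pseudo direct sums are treated. The optimal approximation
property was proved for $\F_q((t))$ by van den Dries and Kuhlmann \cite{DK},
for tame fields by Durhan \cite{D}, and for extremal fields of finite
$p$-degree in \cite[Theorem~1.9]{AK}. It is asked in \cite{AK} whether the last
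result fails for infinite $p$-degree. It does not:

\begin{theorem}\label{oap}
In every extremal field of characteristic $p>0$, the images of all additive
polynomials have the optimal approximation property.
\end{theorem}

We have not been able to prove or to disprove the Conjecture itself. Our last
result indicates what a proof has to achieve. In \cite{ADF}, {\bf (R4)} denotes
the statement that every large field $k$ is existentially closed in every
extension admitting a $k$-rational place. It follows from local uniformization,
and it is known for perfect and for pseudo algebraically closed $k$. In general
it is listed as open in \cite{K7}; Knaf and Kuhlmann \cite{KK} prove it for
function fields after a finite purely inseparable constant extension.

\begin{theorem}\label{r4}
The Conjecture implies {\rm (R4)}. Hence by \cite{ADF}, it implies that the
existential theory of $\F_q((t))$ with a constant for $t$ is decidable.
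\end{theorem}

For separably $p$-closed $k$ we prove (R4) unconditionally in
Lemma~\ref{r4p}.
\sn
{\bf Open problem:} Does the implication ``extremal $\Rightarrow$ (ii)'' of
Theorem~\ref{main} hold for all residue fields? Does it hold in higher rank?

\section{Proof of Theorem~\ref{main}}\label{sectmain}
We write $\cM$ for the maximal ideal of $\cO$, $\cO_L$ for the valuation ring of
an extension $L$, $\tilde K$ for the algebraic closure of $K$, and $G_K$ for
${\rm Aut}(\tilde K|K)$. A {\bf system} is a finite tuple of polynomials over
$\cO$. It is {\bf solvable} in an $\cO$-algebra if the polynomials have a common
zero there. An extension $(L|K,v)$ is {\bf without transcendence defect} if for
every finitely generated subextension $F$, the transcendence degree of $F|K$ is
that of $Fv|Kv$ plus the rational rank of $vF/vK$. We will use the following
three theorems.
\sn
{\bf (A)} If $(K,v)$ is algebraically complete, $(L|K,v)$ is without
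transcendence defect, $vK\ec vL$ and $Kv\ec Lv$, then $(K,v)\ec(L,v)$
\cite[Section~5]{K6}.
\sn
{\bf (B)} If $(L|K,v)$ is an extension with $K$ algebraically closed, then the
cotangent complex of $\cO_L$ over $\cO$ has $H_1=0$, and $\Omega_{\cO_L/\cO}$ is
torsion free \cite[Theorems~6.5.8 and~6.5.20]{GR}.
\sn
{\bf (C)} A perfect large field is existentially closed in every extension
admitting a rational place \cite[Theorem~17]{K3}.

\begin{lemma}\label{min}
Assume that $(K,v)$ is extremal and $Kv$ is not algebraically closed. Then for
all polynomials $f_1,\dots,f_m$ in $n$ variables over $K$ and all
$c\in K^\times$, the function $\min_j vf_j$ attains a maximum on $(c\cO)^n$.
\end{lemma}
\begin{proof}
By repeatedly substituting a binary form without nontrivial zeros into itself,
we find a form in $m$ variables over $Kv$ without nontrivial zeros, of degree
$d$ say. A lift $N$ of it satisfies $vN(x)=d\min_j vx_j$. Apply extremality to
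$N(f_1(cX),\dots,f_m(cX))$.
\end{proof}

\begin{lemma}\label{systems}
Take an extension $(L|K,v)$ of fields of rank $1$ with $vK$ dense. If every
system that is solvable in $\cO_L$ is solvable in $\cO$, then $(K,v)\ec(L,v)$.
\end{lemma}
\begin{proof}
By compactness there is an $\cO$-algebra homomorphism from $\cO_L$ to the
valuation ring of an elementary extension of $(K,v)$. It is injective, since
every nonzero element of $\cO_L$ divides a nonzero element of $\cO$. It is
local, since every nonunit of $\cO_L$ is divisible by an element of $\cM$. So it
extends to an embedding of valued fields.
\end{proof}

The next construction is the one used in \cite[Section~4]{AKP} and
\cite[Theorem~1.13]{AK}. Let $vK$ be dense in $\R$, and let $K^*$ be the
ultrapower of $K$ by a nonprincipal ultrafilter on $\N$, with valuation ring
$\cO^*$. Let $K^\#$ be the residue field of the ring
$\{x\in K^*\mid vx\geq -n\mbox{ for some }n\in\N\}$, valued by the standard part
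of $v$. This is an extension of $(K,v)$ with value group $\R$. We denote its
valuation ring by $\cO^\#$ and its residue field by $\ell$.

The field $\ell$ is also the residue field of the coarsening of $v$ on $K^*$ by
the convex subgroup of infinitesimals. So it carries a valuation $\bar v$ which
is trivial on $Kv$ and has residue field $K^*v$. The valuation ring of $\bar v$
is the image of $\cO^*$, and it is henselian if $(K,v)$ is.

\begin{lemma}\label{sharp}
a) For every polynomial $f$ over $K$ there is a tuple $x$ in $\cO^\#$ with
$vf(x)=\sup vf(\cO^n)$.
\sn
b) If $(K,v)$ is extremal and $Kv$ is not algebraically closed, then
$(K,v)\ec(K^\#,v)$.
\end{lemma}
\begin{proof}
a): Take the class of a sequence in $\cO^n$ along which $vf$ tends to the
supremum.
\sn
b): Let the system $f_1,\dots,f_m$ be solvable in $\cO^\#$. Fix nonzero
$c,d\in\cM$. For every real $\varepsilon>0$ there is $a\in K^n$ such that
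$va_i\geq-\varepsilon$ and $vf_j(a)\geq vd$ for all $i,j$. Thus the function
\[
a\>\mapsto\>\min_{i,j}\,\{0,\ va_i,\ v(f_j(a)/d)\}
\]
has supremum $0$ on $(c^{-1}\cO)^n$. By Lemma~\ref{min} it takes the value $0$.
So there is $a\in\cO^n$ with $\min_j vf_j(a)\geq vd$. As $d$ was arbitrary, the
maximum of $\min_j vf_j$ on $\cO^n$ is $\infty$. Now apply Lemma~\ref{systems}.
\end{proof}

Suppose that $A$ is a free $\cO$-algebra of finite rank such that $A/\cM A$ is a
field. Then the minimum of the values of the coordinates is a valuation on $A$,
and $A$ is the valuation ring of a finite extension of $K$ with the same value
group. If $(K,v)$ is algebraically complete and $vK$ is divisible, then
conversely the valuation ring of every finite extension has this form: lift a
basis of the residue field extension. We call $A$ {\bf fierce} if in addition
$A/\cM A$ is purely inseparable over $Kv$.

The following lemma is a concrete form of the infinitesimal lifting property
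that comes with a flat cotangent complex.

\begin{lemma}\label{lift}
Let $(K,v)$ be algebraically complete with divisible value group, and let
$(F|K,v)$ be an extension with $Fv|Kv$ regular. Take a system $f$ that is
solvable in $\cO_F$, and $N\in\N$. Then there are a system $g$ in variables $Y$
that is solvable in $\cO_F$ and a tuple $\phi$ in $\cO[Y]$ such that all
$f_j(\phi)$ lie in the $N$-th power of the ideal $(g)\subseteq\cO[Y]$.
\end{lemma}
\begin{proof}
Set $R=\cO_F$. For a finite extension $K'|K$, the algebra
$R\otimes_{\cO}\cO_{K'}$ is free over $R$, and its reduction
$Fv\otimes_{Kv}K'v$ is a field. So it is a valuation ring. Hence
$R\otimes_{\cO}\cO_{\tilde K}$ is a valuation ring dominating $\cO_{\tilde K}$,
and (B) applies to it. Since $\cO\to\cO_{\tilde K}$ is faithfully flat, the
cotangent complex of $R$ over $\cO$ has $H_1=0$, and $\Omega_{R/\cO}$ is a flat
$R$-module. Write $R=Q/I$, where $Q$ is a polynomial ring over $\cO$ in
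infinitely many variables. Then
\[
0\to I/I^2\to\Omega_{Q/\cO}\otimes_Q R\to\Omega_{R/\cO}\to 0
\]
is exact, and it is pure because its last term is flat.

Choose a tuple $x$ in $Q$ with $f_j(x)\in I$ for all $j$. The linear equations
\[
\sum_i\frac{\partial f_j}{\partial X_i}(x)\,\xi_i\>=\>d(f_j(x))
\]
have right hand sides in $I/I^2$ and the solution $\xi_i=dx_i$ in the middle
term. By purity they have a solution in $I/I^2$, represented by $e_i\in I$ say.
Taylor expansion gives $f_j(x-e)\in I^2$. These relations involve only finitely
many variables $Y$ and finitely many elements $g$ of $I$. This proves the case
$N=2$, with $\phi=x-e$. Applying it to $g$ and composing, we obtain the case
$N=4$, and so on.
\end{proof}

\begin{lemma}\label{deform}
Let $(K,v)$ be henselian with infinite residue field of characteristic $p$. Take
a fierce $\cO$-algebra $A$ of rank $p^m$ and $0\neq c\in\cM$. Then there is a
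fierce $\cO$-algebra $A'$ of rank $p^m$ with $A'/cA'\simeq A/cA$ whose
discriminant has value at most $mp^m\,vc$.
\end{lemma}
\begin{proof}
Set $k=Kv$. Choose $z_1,\dots,z_m\in A$ whose residues generate $A/\cM A$ over
$k$ in $m$ steps of degree $p$. The monomials $z^\alpha$ with all $\alpha_i<p$
form a basis of $A$. Expanding $z_i^p$ in this basis, we obtain $h_i\in\cO[Z]$
with $h_i(z)=0$ and with reduction of the form $Z_i^p-r_i(Z_1,\dots,Z_{i-1})$.

Let $\Lambda$ be the henselization of $\cO[T]$ at $(\cM,T)$. The closed fibre of
\[
\Lambda[Z]/(h_1+TZ_1,\dots,h_m+TZ_m)
\]
is the field $A/\cM A$, and it is cut out by a regular sequence. Let $C$ be the
localization of this algebra at the unique prime over the maximal ideal of
$\Lambda$. It is a direct factor, and it is finite and flat over $\Lambda$
\cite[18.5.11 and 11.3.8]{EGA}. Hence it is free with basis $Z^\alpha$. For
$e\in\cM$, the map $T\mapsto e$ extends to $\Lambda\to\cO$ and turns $C$ into a
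fierce $\cO$-algebra $A_e$. We have $A_0\simeq A$, and
$A_e/cA_e\simeq A/cA$ if $c$ divides $e$.

Let $\Delta\in\Lambda$ be the discriminant of the basis $Z^\alpha$, and set
$D=mp^m$. Modulo $\cM$, the algebra $C$ is the tower given by the polynomials
$Z_i^p+TZ_i-r_i$, each of which has discriminant $\pm T^p$. Therefore
$\Delta\equiv\pm T^D$ modulo $\cM\Lambda$. Since
$\Lambda/(T^{D+1})=\cO[T]/(T^{D+1})$, it follows that $\Delta$ is congruent
modulo $T^{D+1}$ to a polynomial $\Delta_0\in\cO[T]$ of degree $D$ whose leading
coefficient is a unit. As $k$ is infinite, there is $u\in\cO^\times$ such that
$v\Delta_0(cu)$ is the least value of a coefficient of $\Delta_0(cT)$. This
value is at most $Dvc$. So $v\Delta(cu)\leq Dvc$, and we can take $A'=A_{cu}$.
\end{proof}

The argument for the next lemma is familiar from the theory of purely wild
extensions \cite{KPR}.

\begin{lemma}\label{wild}
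Let $(E,v)$ be henselian of residue characteristic $p$, and let $F|E$ be a
finite extension such that $Fv|Ev$ is purely inseparable and $vF/vE$ is a
$p$-group. Take any extension field $M$ of $E$ and a closed subgroup $H$ of
$G_M$ of order prime to $p$. Then $F$ embeds over $E$ in the fixed field of $H$
in $\tilde M$.
\end{lemma}
\begin{proof}
Let $H'$ be the image of $H$ in $G_E$, and let $P$ be the ramification group, a
normal pro-$p$ subgroup of $G_E$. By assumption $F|E$ has no nontrivial tame
subextension, so $PG_F=G_E$. Hence $G_F\cap PH'$ maps onto $PH'/P$, with
pro-$p$ kernel. By the Schur--Zassenhaus Theorem \cite[Theorem~2.3.15]{RZ}, it
contains a complement of $P$ in $PH'$, and this complement is conjugate to $H'$.
Thus $H'$ fixes a conjugate of $F$.
\end{proof}

We can now prove the central step.

\begin{proposition}\label{descent}
Let $(K,v)$ be extremal and as in Theorem~\ref{main}, with $Kv$ not
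algebraically closed. Let $(F,v)$ be an extension of rank $1$ with $Fv|Kv$
regular. Suppose that there is $m\geq0$ such that every system solvable in
$\cO_F$ is solvable in some fierce $\cO$-algebra of rank $p^m$. Then
$(K,v)\ec(F,v)$.
\end{proposition}
\begin{proof}
Take a system $f$ that is solvable in $\cO_F$. By Lemma~\ref{systems}, it
suffices to solve it in $\cO$. Given $n\geq1$, choose $c\in K$ with
$0<vc\leq 1/n$. Since $vK$ is archimedean, there is $N$ with $Nvc\geq n$. Take
$g$ and $\phi$ as in Lemma~\ref{lift}. The system $g$ is solvable in a fierce
algebra $A$ of rank $p^m$. Let $A_n$ be the algebra $A'$ of Lemma~\ref{deform}.
As $A_n/cA_n\simeq A/cA$, there is a tuple $b$ in $A_n$ with
$g(b)\equiv0$ modulo $c$. Then $a_n=\phi(b)$ satisfies $f(a_n)\equiv0$ modulo
$c^N$. So we have
\[
vf_j(a_n)\geq n\ \mbox{ for all $j$,}\qquad
v({\rm disc}\,A_n)\leq mp^m/n.
\]

The ultraproduct $A^*$ of the $A_n$ is a fierce $\cO^*$-algebra of rank $p^m$
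whose discriminant has infinitesimal value. Hence
$A^\#=A^*\otimes_{\cO^*}\cO^\#$ is finite \'etale over $\cO^\#$, and the class of
$(a_n)$ is a solution of $f$ in $A^\#$. The closed fibre
$\ell'=A^*\otimes_{\cO^*}\ell$ of $A^\#$ is the quotient field of a fierce
algebra over the valuation ring of $(\ell,\bar v)$. So $\ell'|\ell$ is a
separable field extension which, with respect to $\bar v$, satisfies the
hypotheses of Lemma~\ref{wild}.

By Lemma~\ref{sharp}, $K^\#$ embeds over $K$ in an elementary extension
$(K_1,v)$ of $(K,v)$. This gives an embedding of $\ell$ in $K_1v$. Being
separably $p$-closed is an elementary property, so $G_{K_1v}$ has order prime to
$p$. By Lemma~\ref{wild}, $\ell'$ embeds over $\ell$ in the perfect hull of
$K_1v$. As $\ell'|\ell$ is separable, the image lies in $K_1v$. By Hensel's
Lemma, this embedding lifts to a homomorphism $A^\#\to\cO_{K_1}$ over $\cO^\#$.
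Thus $f$ is solvable in $\cO_{K_1}$, and therefore in $\cO$.
\end{proof}

Transcendental elements will be replaced by algebraic ones, by the usual
argument on minimal pairs.

\begin{lemma}\label{replace}
Take an extension $(L|E,v)$, and extend $v$ to $\tilde L$. For $y\in L$ and
$a\in\tilde E$ there is $y'\in\tilde E$ with $v(y-y')\geq v(y-a)$,
$vE(y')\subseteq vL$ and $E(y')v\subseteq Lv$.
\end{lemma}
\begin{proof}
Among the $y'\in\tilde E$ with $v(y-y')\geq v(y-a)$, choose one of least degree
over $E$. Every nonzero element of $E(y')$ has the form $h(y')$ with $h\in E[Y]$
of smaller degree. Each root $b$ of $h$ satisfies $v(y-b)<v(y-y')$, so
$(y'-b)/(y-b)$ has residue $1$. Hence $h(y')/h(y)$ has residue $1$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}, necessity:} \
Let $(K,v)$ be extremal. Then it is algebraically complete and (i) holds, by
\cite[Theorem~1.1]{AK}, and (iii) is clear. If $Kv$ is algebraically closed,
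then so is $K$, and (ii) follows from Robinson's model completeness theorem. So
we assume that $Kv$ is not algebraically closed. Take $(L,v)$ as in (ii). We may
assume that it is henselian.

Adjoin to $K$ lifts of a transcendence basis of $Lv|Kv$ and elements of $L$
whose values form a maximal rationally independent set over $vK$. Let $E_0$ be
the relative algebraic closure in $L$ of the resulting field. As $vK$ is
divisible, $vK\ec vE_0$, and (A) gives $(K,v)\ec(E_0,v)$.

By Hensel's Lemma, the algebraic extension $Lv|E_0v$ is purely inseparable. We
claim that the torsion group $vL/vE_0$ is a $p$-group. Suppose that $z\in L$ and
$n\,vz\in vE_0$, with $n$ prime to $p$. There are a power $q$ of $p$ and
$b\in E_0$ such that $z^{nq}/b$ has residue $1$. Then $b$ has an $n$-th root in
$L$, and this root lies in $E_0$. So $q\,vz\in vE_0$, and hence $vz\in vE_0$.

By Zorn's Lemma there is a field $E$ between $E_0$ and $L$ which is maximal with
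$(K,v)\ec(E,v)$. Embed $(E,v)$ over $K$ in an elementary extension $(K_1,v)$ of
$(K,v)$. The embedding extends to the henselization of $E$, so $E$ is henselian.
\sn
{\it Claim. If $F\subseteq\tilde L$ is a finite extension of $E$ with
$vF\subseteq vL$ and $Fv\subseteq Lv$, then $(K,v)\ec(F,v)$.}
\sn
As $vK_1$ is divisible, the kernel of $G_{K_1}\to G_{K_1v}$ is the ramification
group. It is a pro-$p$ group, and $G_{K_1v}$ has order prime to $p$, so the
kernel has a complement $H$. By Lemma~\ref{wild}, $F$ embeds over $E$ in a
finite extension $K'$ of $K_1$ that is fixed by $H$. The embedding preserves the
valuation because $E$ is henselian. Since $H$ maps onto $G_{K_1v}$, the
extension $K'v|K_1v$ is purely inseparable. So $\cO_{K'}$ is a fierce
$\cO_{K_1}$-algebra, of rank $p^m$ say.

The existence of a fierce algebra of rank $p^m$ in which a given system is
solvable is an elementary statement: quantify over structure constants. So it
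passes from $K_1$ to $K$. Moreover $Fv|Kv$ is regular, since $Kv\ec Lv$. Now
Proposition~\ref{descent} proves the Claim.

\smallskip
It remains to show that $E=L$. By the Claim, $E$ is relatively algebraically
closed in $L$. Suppose that $y\in L\setminus E$. Take a system with a solution
$g_1(y),\dots,g_n(y)$ in $\cO_{E(y)}$, where $g_i\in E(Y)$. As $y$ is
transcendental over $E$, the $g_i$ solve the system identically. The extension
$\tilde E(y)|\tilde E$ is immediate, so $v(y-\tilde E)$ has no largest element.
Hence there is $a\in\tilde E$ with $v(y-a)>v(y-b)$ for all zeros and poles $b$
of the nonzero $g_i$. Take $y'$ as in Lemma~\ref{replace}. Then
$v(y'-b)=v(y-b)$ for all these $b$, so $vg_i(y')=vg_i(y)\geq0$. Thus the system
is solvable in $\cO_{E(y')}$, and by the Claim in $\cO$. Lemma~\ref{systems}
gives $(K,v)\ec(E(y),v)$, contrary to the choice of $E$. \qed

\medskip
For the converse we need a form of (R4). Its proof uses the deformation of
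Lemma~\ref{deform} once more.

\begin{lemma}\label{r4p}
Let $k$ be a field of characteristic $p$. Let $\ell$ be an extension with a
valuation that is trivial on $k$ and whose residue field $k_1$ is an elementary
extension of $k$. Then $\ell|k$ is separable. If $k$ is large and separably
$p$-closed, then $k\ec\ell$.
\end{lemma}
\begin{proof}
A nontrivial relation $\sum b_ix_i^p=0$ with $b_i\in k$ and $x_i\in\ell$ yields
one with $x_i\in k_1$ by scaling and reduction, and hence one with $x_i\in k$.
So $\ell|k$ is separable.

Now let $k$ be large and separably $p$-closed. We may assume that $\ell$ is
henselian. Then its perfect hull $\ell\perf$ contains a copy of $k_1\perf$ over
$k\perf$ on which the residue map is the identity: lift a transcendence basis,
pass to the perfect hull, and use Hensel's Lemma. Algebraic extensions of large
fields are large \cite{P}, so $k_1\perf\ec\ell\perf$ by (C). Applying powers of
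the Frobenius, we see that $k\perf\ec k_1\perf$. Thus $k\perf\ec\ell\perf$.

Take a finitely generated $k$-subalgebra $B$ of $\ell$. We have to find a
homomorphism $B\to k$ over $k$. By separability we can enlarge $B$ so that it is
smooth over $k$. There is a homomorphism from $B$ to a finite purely inseparable
extension of $k$, which we write as
$k[Z]/(Z_i^p-r_i(Z_1,\dots,Z_{i-1}))_{1\leq i\leq m}$. By smoothness it lifts to
\[
B\>\to\>k[[T]][Z]/(Z_i^p+TZ_i-r_i)_{1\leq i\leq m}\,.
\]
As $k$ is large, $k[[T]]$ embeds over $k$ in an elementary extension $k_2$ of
$k$. Every polynomial $Z^p+bZ-c$ over $k_2$ with $b\neq0$ has a root in $k_2$.
Indeed, any root has a number of conjugates that is prime to $p$, and their
arithmetic mean is again a root. Solving for $Z_1,\dots,Z_m$ in turn, we obtain
a homomorphism $B\to k_2$, and therefore one to $k$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}, sufficiency:} \
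By (i) and Lemma~\ref{r4p}, $Kv\ec K^\#v$. So $(K,v)\ec(K^\#,v)$ by (ii). For a
polynomial $f$ over $K$, the supremum of $vf(\cO^n)$ is attained over $\cO^\#$
by Lemma~\ref{sharp}, and it lies in $vK\cup\{\infty\}$ by (iii). Hence it is
attained over $\cO$. \qed

\section{Additive polynomials over maximal and extremal fields}
A family $e_0,\dots,e_s$ in an extension of $(K,v)$ is {\bf valuation
independent} if $v\sum c_je_j=\min_j vc_je_j$ for all $c_j\in K$. If $(K,v)$ is
maximal, then it is spherically complete \cite{Ka}, and so is the span of every
such family. Every element therefore has a best approximation in this span, and
subtracting it enlarges the family. Hence every valuation independent family in
a finite dimensional $K$-subspace extends to a {\bf valuation basis}, that is,
to a valuation independent basis.

\begin{proposition}\label{retract}
Let $(K,v)$ be maximal of characteristic $p>0$, and let $(L,v)$ be an extension
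with $Kv\ec Lv$ and $vL/vK$ torsion free. Take a finite dimensional $K$-subspace
$W$ of $L$ containing $1$, and let $V$ be the $K$-span of $W$ and $W^p$. Then
there is a $K$-linear map $\sigma:V\to K$ such that
\[
\sigma(1)=1,\qquad v\sigma(x)\geq vx\ \ (x\in V),\qquad
\sigma(w^p)=\sigma(w)^p\ \ (w\in W).
\]
\end{proposition}
\begin{proof}
Choose a valuation basis $w_0=1,w_1,\dots,w_r$ of $W$, scaled so that any two
values which are congruent modulo $vK$ are equal. For such a family, valuation
independence means that for each $i$, the residues of the $w_j/w_i$ with
$vw_j=vw_i$ are linearly independent over $Kv$. Since $Lv|Kv$ is separable and
$vL/vK$ is torsion free, the elements $e_i=w_i^p$ are valuation independent too.
Extend them to a valuation basis $e_0,\dots,e_s$ of $V$, scaled so that
$ve_j=0$ whenever $ve_j\in vK$. Write
\[
w_i=\sum_j c_{ij}e_j\,,\qquad c_{ij}\in K,\quad vc_{ij}+ve_j\geq vw_i\,.
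\]
Define $\Phi:K^{s+1}\to K^{s+1}$ by $\Phi(a)_i=(\sum_jc_{ij}a_j)^p$ for
$1\leq i\leq r$, and $\Phi(a)_j=a_j$ for all other $j$. If $a$ is a fixed point
of $\Phi$ with $a_0=1$ and $va_j\geq ve_j$ for all $j$, then $\sigma(e_j)=a_j$
defines a map as required.

Set $J=\{j\mid ve_j=0\}$. For $i\in J$ with $1\leq i\leq r$, the terms
$c_{ij}e_j$ with $j\notin J$ have positive value. So the residues satisfy
\[
e_iv\>=\>\Bigl(\sum_{j\in J}(c_{ij}v)(e_jv)\Bigr)^p,\qquad e_0v=1.
\]
As $Kv\ec Lv$, these equations in the $e_jv$ have a solution in $Kv$. Lift it to
elements $b_j\in\cO$ for $j\in J$, with $b_0=1$, and set $b_j=0$ for
$j\notin J$. For $a,a'\in K^{s+1}$ put
\[
d(a,a')=\min_j\,(v(a_j-a'_j)-ve_j)\in vL\cup\{\infty\}.
\]
Then $d(\Phi(b),b)>0$. For the coordinates $i\in J$ this holds by the choice of
$b$. For $i\notin J$ we have $b_i=0$ and $v\Phi(b)_i\geq ve_i$, and equality is
impossible because $ve_i\notin vK$.

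Let $S$ be the set of all $a$ with $d(a,b)>0$ that agree with $b$ outside the
coordinates $1,\dots,r$. For $a,a'\in S$, the inequalities for the $c_{ij}$ give
\[
d(\Phi(a),\Phi(a'))\>\geq\>p\cdot d(a,a').
\]
So $\Phi$ maps $S$ to itself and is strictly contracting on it. The balls of
$(S,d)$ are products of cosets of $\cO$-submodules of $K$, so $(S,d)$ is
spherically complete. A strictly contracting self-map of a nonempty spherically
complete ultrametric space has a fixed point \cite{PC}. Every $a\in S$ satisfies
$a_0=1$ and $va_j\geq ve_j$, so we are done.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{additive}:} \
Let $h$ be a $p$-polynomial in $n$ variables, and let $S$ be $\cO$ or $K$. Take
a nest of balls $\{z\mid v(z-c_\lambda)\geq\gamma_\lambda\}$, each of which
meets $h(S^n)$. In some elementary extension $(L,v)$ there is a tuple $x$,
integral if $S=\cO$, with $v(h(x)-c_\lambda)\geq\gamma_\lambda$ for all
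$\lambda$. Apply Proposition~\ref{retract} to the span $W$ of $1$ and the
$x_i^{p^j}$ with $p^j\leq\deg h$, and set $a_i=\sigma(x_i)$. Then $a\in S^n$ and
$h(a)-c_\lambda=\sigma(h(x)-c_\lambda)$. So $h(a)$ lies in all balls of the
nest, and $h(S^n)$ is spherically complete. For $z\in K$, the balls around $z$
that meet $h(S^n)$ form such a nest. Hence $v(z-h(S^n))$ has a largest element.
This gives the optimal approximation property, and for $z=0$ and $S=\cO$ it
gives extremality with respect to $h$. \qed

\mn
{\bf Proof of Theorem~\ref{oap}:} \
We may assume that $v$ is nontrivial, that $K$ is not algebraically closed, and
that the additive polynomial $f$ is nonzero. Among the additive polynomials with
the same image, let $f$ have the least sum of partial degrees, and discard the
variables that do not occur. Let $P=\sum_i b_iX_i^{q_i}$ be the sum of the
leading terms of $f$ in the individual variables.

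A standard reduction shows that $P$ has no nontrivial zero. Suppose that $c$ is
one, and choose $j$ with $c_j\neq0$ and $q_j$ as large as possible. Substitute
$c_jX_j$ for $X_j$, and $X_i+c_iX_j^{q_j/q_i}$ for the other $X_i$ with
$c_i\neq0$. This bijective substitution lowers the degree in $X_j$ and preserves
the other partial degrees, a contradiction.

Set $\mu(a)=\min_i q_i\,va_i$. We claim that there is $\beta\in vK$ such that
\begin{equation}\label{bound}
vP(a)\>\leq\>\mu(a)+\beta\qquad\mbox{for all }a\in K^n\setminus\{0\}.
\end{equation}
Let $q=\max_i q_i$. Replacing each $a_i$ by $\lambda^{q/q_i}a_i$ adds
$q\,v\lambda$ to both $vP(a)$ and $\mu(a)$. Since $vK$ is divisible or a
$\Z$-group, there is a fixed nonzero $d\in\cO$ such that we can always arrange
$0\leq\mu(a)\leq vd$. Then $a\in\cO^n$, and $d/a_j\in\cO$ for some $j$. Let
$N(U,V)$ be a form without nontrivial zeros such that $N(U,0)=U^e$. The
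polynomials $N(P(X),X_jY-d)$ have no zeros. By extremality, their values on
$\cO^{n+1}$ are bounded by some $\beta\geq0$ in $vK$. Setting $Y=d/a_j$, we find
that $e\,vP(a)\leq\beta$. This proves (\ref{bound}).

Now take $z\in K^\times$; the case $z=0$ is trivial. If $\mu(a)<0$, then each
monomial of $f-P$, with coefficient $c$ say, has value at least $vc+\mu(a)/p$ at
$a$. So by (\ref{bound}), if $\mu(a)$ is sufficiently negative, then
\[
v(f(a)-z)\>=\>vP(a)\><\>vz\>=\>v(f(0)-z).
\]
The remaining $a$ lie in $(c'\cO)^n$ for some $c'\in K^\times$. On this set,
$v(f(a)-z)$ attains a maximum by extremality. \qed

\section{More on maximal fields, and the remaining proofs}
\noindent
{\bf Proof of Theorem~\ref{two}:} \
Set $\Gamma=vK$ and $k=Kv$; we may assume that $\Gamma\neq0$. Take
$f\in K[X,Y]$. In some elementary extension $(L,v)$ there are $x,y\in\cO_L$
with $vf(x,y)\geq vf(\cO^2)$. Consider the set consisting of $0$ and, if
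$f(x,Y)\neq0$, the roots of $f(x,Y)$. Let $a$ be an element of it for which
$v(y-a)$ is largest, and take $y'$ as in Lemma~\ref{replace}, with $E=K(x)$.
Then $v(y'-b)\geq v(y-b)$ for all $b$ in this set. Hence $vy'\geq0$ and
\[
\alpha\>:=\>vf(x,y')\>\geq\>vf(\cO^2).
\]

The field $F=K(x,y')$ satisfies $vF\subseteq vL$ and $Fv\subseteq Lv$. So
$vF/\Gamma$ is torsion free, and $k$ is relatively algebraically closed in $Fv$.
As $K$ is maximal and $F|K$ has transcendence degree at most $1$, it follows
that $F|K$ is without transcendence defect. By (A), $(K,v)\ec(F,v)$. If
$\alpha\in\Gamma\cup\{\infty\}$, then $\alpha\in vf(\cO^2)$, and we are done.

Otherwise $Fv=k$ and $vF=\Gamma\oplus\Z\delta$, where $\delta=vu$ for some
$u\in F$. Write $\alpha=\gamma+n\delta$ with $\gamma\in\Gamma$. After replacing
$u$ by $1/u$ if necessary, we have $n>0$. The finite extension $F|K(u)$ is
immediate. By the Generalized Stability Theorem \cite[Theorem~1.1]{K4}, the
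henselization of $K(u)$ is algebraically complete, and so it contains $F$. We
distinguish three cases according to the set
$U=\{\beta\in\Gamma\mid\beta>\delta\}$.
\sn
\underline{Case 1}: $U$ is empty. Then $\Gamma$ is convex in $vF$, and
$\alpha>\Gamma$. The residue field of the corresponding coarsening is an
immediate extension of $K$, so it equals $K$. The residues of $x$ and $y'$ form
a zero of $f$ in $\cO^2$, contradicting $\alpha<\infty$.
\sn
\underline{Case 2}: $U$ has a least element $\beta$. Then $\beta-\delta$ is
positive and smaller than all positive elements of $\Gamma$. As
$\Gamma\prec vL$, the group $\Gamma$ is not a $\Z$-group. So it is divisible and
$k$ is large. Let $w$ be the coarsening of $v$ on $F$ by the convex subgroup
$\Z(\beta-\delta)$. It extends the valuation of $K$ and has value group
$\Gamma$. Its residue field $Fw$ carries a nontrivial discrete valuation,
trivial on $k$, with residue field $k$. So $Fw$ is transcendental over $k$ and
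embeds in $k((t))$, whence $k\ec Fw$. By (A), $(K,v)\ec(F,w)$. Therefore
$wf(x,y')=\gamma+n\beta$ lies in $vf(\cO^2)$. But it is larger than $\alpha$, a
contradiction.
\sn
\underline{Case 3}: $U$ is nonempty and has no least element. Take an ultrapower
$K_1$ of $K$ by an ultrafilter on $U$ that contains all nonempty initial
segments. The identity map of $U$ gives a value $\delta'\in vK_1$ which realizes
the same cut in $\Gamma$ as $\delta$. Since $\Gamma$ is divisible or a
$\Z$-group, this cut determines the ordered group $\Gamma\oplus\Z\delta$. So
sending $u$ to an element of value $\delta'$ embeds $(K(u),v)$ in $(K_1,v)$. The
embedding extends to the henselization, and hence to $F$. Thus
$\gamma+n\delta'\in vf(\cO_{K_1}^2)$. By \L o\'s' Theorem,
$\gamma+n\beta\in vf(\cO^2)$ for some $\beta\in U$. Again this value is larger
than $\alpha$. \qed

\medskip
The next proof adapts the argument by which largeness is derived from
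extremality in \cite[Section~3]{AKP}.
\mn
{\bf Proof of Theorem~\ref{r4}:} \
Let $k$ be large, and let $F|k$ carry a valuation $v$ that is trivial on $k$,
with $Fv=k$. We may assume that $k$ is not algebraically closed. Every finitely
generated $k$-subalgebra of $F$ lies in one of the form
$k[x_1,\dots,x_n,1/x_1]$ with $x_i\in\cO_F$ and $x_1\neq0$. Let $f_1,\dots,f_m$
generate the ideal of polynomials over $k$ that vanish at $x$. We have to find a
zero of the $f_j$ in $k^n$ whose first coordinate is nonzero. If $vx_1=0$, then
the residue of $x$ will do. So assume that $vx_1>0$.

Since $Fv=k$, every finite dimensional $k$-subspace of $F$ has a basis whose
elements have distinct values. Consider the tensor product over $k$ of copies
$F_1,F_2,\dots$ of $F$. Expand a nonzero element in pure tensors formed from
such bases, and assign to it the lexicographically least tuple of values that
occurs. Leading terms multiply, so this defines a valuation on the quotient
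field. Its residue field is $k$, and its value group is the lexicographic sum
$\bigoplus_{i\geq1}vF$. By \cite[Theorem~2.14]{K2} we can extend the value group
to its divisible hull without changing the residue field. Let $(M,v)$ be a
maximal immediate extension of the field so obtained. By the Conjecture it is
extremal.

Let $x^{(i)}$ be the copy of $x$ in $F_i$, and set $\gamma_i=vx_1^{(i)}$ and
$c=x_1^{(1)}$. The $\gamma_i$ decrease and are coinitial among the positive
elements of $vM$. By Lemma~\ref{min}, the function
\[
\mu(a,b)\>=\>\min_j\,\{v(cb),\ v(a_1b-c),\ vf_j(a)\}
\]
attains a maximum on $\cO_M^n\times\cO_M$. As
$\mu(x^{(i)},c/x_1^{(i)})=2\gamma_1-\gamma_i$ for all $i$, there is $(a,b)$ with
$\mu(a,b)\geq2\gamma_1$. Then $vb\geq\gamma_1$ and $v(a_1b)=\gamma_1$, so
$va_1=0$. The residue of $a$ is a zero as required. \qed

\medskip
We conclude with the examples. The polynomial in part a) is the one that
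Kuhlmann used in \cite{K1}; see also \cite[Section~4]{AKP}.
\mn
{\bf Proof of Proposition~\ref{examples}:} \
a): Form the chain of rational function fields $\F_p(s,b_1,\dots,b_n,a_n)$, with
inclusions given by $a_n=a_{n+1}^p+sb_{n+1}^p$. Let $k$ be the separable closure
of the union. Then $s\notin k^p$, and the $b_n$ are algebraically independent.
Let $K_0=k(t^\gamma\mid\gamma\in\R)$ with the $t$-adic valuation, and let $K$ be
a maximal immediate algebraic extension of $K_0$.

The separable closure $K'$ of $K_0$ in $K$ satisfies $K'=kK'^p$. So each of its
finite purely inseparable extensions lies in a constant extension, and hence has
degree equal to its residue degree. It follows that $K=K'$. By \cite{K5}, a
field of characteristic $p$ is algebraically complete if it has no proper
immediate algebraic extension and all of its finite purely inseparable
extensions are defectless. So $K$ is algebraically complete.

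Set $g=Y^p-Y+sZ^p-a_0/t$ and
\[
y_n=\sum_{i=1}^n a_it^{-1/p^i},\qquad z_n=\sum_{i=1}^n b_it^{-1/p^i}.
\]
Then $g(y_n,z_n)=-a_nt^{-1/p^n}$. As $y_n,z_n\in t^{-1}\cO$, the inequality
$vg\geq0$ has a solution in $K^\#$. By Lemma~\ref{r4p}, $k\ec K^\#v$. So if (ii)
holds, there are $y,z\in K$ with $vg(y,z)\geq0$. Then $u=y-y_n$ and $w=z-z_n$
satisfy $v(u^p-u+sw^p)=-1/p^n$. Since $v(u^p+sw^p)=p\min\{vu,vw\}$, this forces
$vw\geq-1/p^{n+1}$. Embed $K$ over $K_0$ in the algebraically closed field
$\tilde k((t^\R))$. Then every $b_n$ occurs as a coefficient of $z$. But $z$ is
algebraic over $K_0$, so it lies in $\tilde k_0((t^\R))$ for some finitely
generated subfield $k_0$ of $k$. This is a contradiction.
\sn
b): Define a chain $(K_\nu)_{\nu\leq\omega_1}$ by setting $K_0=K$, letting
$K_{\nu+1}$ be the strict henselization of $K_\nu^\#$, and taking unions at
limits. The field $M=K_{\omega_1}$ has value group $\R$. Its residue field is
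separably closed, and separable over $Kv$ by Lemma~\ref{r4p}. Every countable
subset of $M$ lies in some $K_\nu$ with $\nu<\omega_1$. Apply this to the
coefficients of a polynomial $f$ and a sequence along which $vf$ tends to its
supremum on $\cO_M^n$. By Lemma~\ref{sharp}, the supremum is attained in
$K_\nu^\#$. So $M$ is extremal. Similarly, every nest of balls in $M$ has a
cofinal decreasing sequence, whose centers lie in some $K_\nu$. The class of the
sequence of centers in $K_\nu^\#$ lies in all of the balls. So $M$ is
spherically complete, that is, maximal. \qed

\begin{thebibliography}{99}
\bibitem{ADF} Anscombe, S.\ -- Dittmann, P.\ -- Fehm, A.: {\it Axiomatizing the
existential theory of $\F_q((t))$}, Algebra Number Theory {\bf 17} (2023),
2013--2032

\bibitem{AK} Anscombe, S.\ -- Kuhlmann, F.-V.: {\it Notes on extremal and tame
valued fields}, J.\ Symb.\ Logic {\bf 81} (2016), 887--900

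\bibitem{AKP} Azgin, S.\ -- Kuhlmann, F.-V.\ -- Pop, F.: {\it Characterization
of extremal valued fields}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 140} (2012),
1535--1547

\bibitem{DK} van den Dries, L.\ -- Kuhlmann, F.-V.: {\it Images of additive
polynomials in $\F_q((t))$ have the optimal approximation property}, Canad.\
Math.\ Bull.\ {\bf 45} (2002), 71--79

\bibitem{D} Durhan, S.: {\it Additive polynomials over perfect fields}, in:
Valuation Theory in Interaction, EMS Series of Congress Reports, 2014

\bibitem{GR} Gabber, O.\ -- Ramero, L.: {\it Almost Ring Theory}, Lecture Notes
in Math.\ {\bf 1800}, Springer, 2003

\bibitem{EGA} Grothendieck, A.: {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
IV}, parts 3 and 4, Publ.\ Math.\ IH\'ES {\bf 28} (1966) and {\bf 32} (1967)

\bibitem{Ka} Kaplansky, I.: {\it Maximal fields with valuations}, Duke Math.\
J.\ {\bf 9} (1942), 303--321

\bibitem{KK} Knaf, H.\ -- Kuhlmann, F.-V.: {\it Large imperfect fields are
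existentially closed in function fields after finite constant extension},
arXiv:2606.01310 (2026)

\bibitem{K1} Kuhlmann, F.-V.: {\it Elementary properties of power series fields
over finite fields}, J.\ Symb.\ Logic {\bf 66} (2001), 771--791

\bibitem{K2} Kuhlmann, F.-V.: {\it Value groups, residue fields and bad places
of rational function fields}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 356} (2004),
4559--4600

\bibitem{K3} Kuhlmann, F.-V.: {\it On places of algebraic function fields in
arbitrary characteristic}, Adv.\ Math.\ {\bf 188} (2004), 399--424

\bibitem{K4} Kuhlmann, F.-V.: {\it Elimination of ramification I: The
Generalized Stability Theorem}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 362} (2010),
5697--5727

\bibitem{K5} Kuhlmann, F.-V.: {\it A classification of Artin--Schreier defect
extensions and characterizations of defectless fields}, Illinois J.\ Math.\
{\bf 54} (2010), 397--448

\bibitem{K6} Kuhlmann, F.-V.: {\it The algebra and model theory of tame valued
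fields}, J.\ reine angew.\ Math.\ {\bf 719} (2016), 1--43

\bibitem{K7} Kuhlmann, F.-V.: {\it Model theory of tame valued fields and
beyond: recent developments and open questions}, arXiv:2512.06386 (2025)

\bibitem{KPR} Kuhlmann, F.-V.\ -- Pank, M.\ -- Roquette, P.: {\it Immediate and
purely wild extensions of valued fields}, Manuscripta Math.\ {\bf 55} (1986),
39--67

\bibitem{P} Pop, F.: {\it Embedding problems over large fields}, Ann.\ of
Math.\ {\bf 144} (1996), 1--34

\bibitem{PC} Prie\ss-Crampe, S.: {\it Der Banachsche Fixpunktsatz f\"ur
ultrametrische R\"aume}, Results Math.\ {\bf 18} (1990), 178--186

\bibitem{RZ} Ribes, L.\ -- Zalesskii, P.: {\it Profinite Groups}, 2nd edition,
Springer, 2010
\end{thebibliography}
\end{document}
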